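\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ad}{\mathrm{A}}
\newcommand{\Na}{\mathrm{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Adaptivity and the Composition of Exponential Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper determines how much privacy is lost when exponential mechanisms are chosen adaptively. We show that $k$ adaptively chosen $\ep$-bounded-range mechanisms cost as much as $k+m\log k+O(1)$ mechanisms fixed in advance, where $m>0$ is an explicit function of $\ep$ and of the point on the privacy curve. For fixed $\delta$ and bounded $\ep$, the gap between the two optimal privacy parameters vanishes if and only if $\ep^2\log k\to0$. We also prove that the optimal nonadaptive bound for unequal budgets is \#P-hard to compute. These results answer three questions of Dong, Durfee, and Rogers (2020).
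\end{abstract}

\section{Introduction}

The \emph{exponential mechanism} of McSherry and Talwar (2007) is the standard way to select a good candidate under differential privacy. Applications such as top-$k$ queries and synthetic data call it many times on the same records, so its guarantees under composition decide how much can be released.

Durfee and Rogers (2019) observed that the mechanism has \emph{bounded range}: its privacy loss lies in an interval of length $\ep$, half the length allowed by $\ep$-differential privacy. The position of this interval depends on the query. An analyst who has seen earlier answers can therefore move it to her advantage. No such advantage exists for general $\ep$-private mechanisms, whose optimal adaptive and nonadaptive composition bounds coincide (Kairouz, Oh, and Viswanath, 2017).

Dong, Durfee, and Rogers (2020, henceforth DDR) computed the optimal nonadaptive bound for equal budgets, gave a recursion for the adaptive one, and proved that the two differ. The conclusion of their full version leaves the following problems open:

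\begin{enumerate}
\item They conjecture that ``the asymptotic gap collapses'' between the two bounds.
\item They ask for a strong upper bound on this gap for finitely many queries.
\item They conjecture that the nonadaptive bound for unequal budgets is hard to compute, as Murtagh and Vadhan (2018) showed for general private mechanisms.
\end{enumerate}

Later accounting methods summarize each round before composing. Cesar and Rogers (2021) and Harrison and Manurangsi (2025) use R\'enyi divergences, which capture exponential rates but overstate the $\sqrt k$ term at fixed $\delta$. Ganev et al.\ (2026) find the tight dominating pair of a single round. Its privacy loss has variance about $\ep^2/3$ for small $\ep$, against at most $\ep^2/4$ for any actual query. When $k\ep^2$ is held fixed, it thus charges $k$ queries as about $4k/3$. These bounds do not determine the gap.\footnote{Adaptive choice of the \emph{budgets} is a different problem; see Regehr et al.\ (2026). Here the budgets are fixed in advance.}\bigskip

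We solve the three problems:

\begin{enumerate}
\item At fixed $\delta$, the gap between the optimal privacy parameters is, up to the error given in Theorem~\ref{th:gap},
\begin{equation}\label{eq:c}
c(\ep)\log k,\qquad c(\ep)=\frac{\ell^2}{2(1-\ell^2)},\qquad \ell=\coth\frac{\ep}{2}-\frac2\ep .
\end{equation}
For fixed $\ep$, the first conjecture is therefore true for the ratio of the parameters and false for their difference.
\item At every privacy level, $k\ge2$ adaptive queries cost no more than $k+\lceil C\log k\rceil$ nonadaptive ones. For $\ep\le1$ the constant $C$ is absolute.
\item The hardness conjecture is true.
\end{enumerate}

\subsection{Outlook of the paper}

\subsubsection{Gaussian representations}

Section~\ref{sec:gauss} describes each optimal bound by the variance of the Gaussian privacy loss that has the same $\delta$ at the same point. This variance is linear in $k$ for a nonadaptive analyst and has an extra logarithmic term for an adaptive one. A single formula covers the central limit and large deviation regimes, uniformly as $\ep\to0$.

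The parametrization is that of implied volatility, and our leading term is an analogue of the large-maturity smile of Forde and Jacquier (2011). The proof compares the recursion of DDR with sub- and supersolutions, a standard method for monotone schemes (Barles and Souganidis, 1991). The main step is an exact computation of the one-step error at order $1/n$.

\subsubsection{The cost of adaptivity}

Section~\ref{sec:cost} converts this representation into numbers of queries and privacy parameters. Heuristically, with $n$ rounds left, the privacy loss is about $\sqrt n$ steps off course. The analyst responds by moving her interval by a fraction of order $n^{-1/2}$, and gains order $1/n$. These gains sum to $\log k$.

The absence of a gain at the exponential scale agrees with Hayashi (2009) on channel discrimination. Controlling the variance through feedback is also the idea behind the coding scheme of Wagner, Shende, and Altu\u{g} (2020).

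\subsubsection{Unequal budgets}

Section~\ref{sec:hard} proves hardness. The reduction of Murtagh and Vadhan does not apply directly, because the positions of the intervals are now optimized. We add queries at many scales that make centered intervals optimal up to an exponentially small error. We then remove the contribution of these queries by finite differences.

\section{Framework}\label{sec:frame}

A pair $(P,Q)$ of mutually absolutely continuous probability measures has \emph{range at most} $\ep$ if
\[
\operatorname*{ess\,sup}\log\frac{\mathrm dP}{\mathrm dQ}-\operatorname*{ess\,inf}\log\frac{\mathrm dP}{\mathrm dQ}\le\ep ,
\]
that is, if $P$ lies in the Hilbert projective ball of radius $\ep$ around $Q$. A mechanism is \emph{$\ep$-bounded-range} if its output laws on any two neighboring data sets form such a pair. The \emph{privacy profile} of a pair is
\[
\delta_{P,Q}(x)=\sup_A\{P(A)-e^xQ(A)\}.
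\]
We consider two kinds of analyst:

\begin{itemize}
\item $\delta_k^{\Na}(x)$ is the supremum of $\delta_{P,Q}(x)$ over products of $k$ pairs of range at most $\ep$;
\item $\delta_k^{\Ad}(x)$ is its supremum over pairs of laws of $k$ outputs such that, given any past, the conditional laws of the next output have range at most $\ep$.
\end{itemize}

Both are nondecreasing in $k$, and continuous and nonincreasing in $x$. For $\delta\in(0,1)$, the optimal privacy parameters are
\[
x_k^{\Na}(\delta)=\min\{x\ge0:\delta_k^{\Na}(x)\le\delta\},\qquad
x_k^{\Ad}(\delta)=\min\{x\ge0:\delta_k^{\Ad}(x)\le\delta\}.
\]

The \emph{binary pair} with parameter $y\in[0,1]$ is the pair whose log-likelihood ratio takes only the values $\ep(1-y)$ and $-\ep y$. The geometric means of the $P$- and $Q$-probabilities of these values are
\[
\alpha_1(y)=\frac{\sinh(\ep y/2)}{\sinh(\ep/2)},\qquad \alpha_0(y)=\alpha_1(1-y).
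\]
Define
\[
T_yf(z)=\alpha_1(y)f(z-1+y)+\alpha_0(y)f(z+y),\qquad
W_0(z)=\frac2\ep\sinh\frac{\ep\max\{-z,0\}}2 ,
\]
and put $T_Yf=\max_{y\in Y}T_yf$ for compact $Y\subseteq[0,1]$. The next result restates the reduction, the recursion, and Theorem~3 of the full version of DDR in this notation.

\begin{proposition}[Reduction to binary pairs, DDR]\label{prop:DDR}
Both suprema may be restricted to binary pairs, also when the budgets differ across rounds. For equal budgets,
\[
\delta_k^{\Ad}(x)=\ep e^{x/2}\,(T_{[0,1]}^kW_0)(x/\ep),\qquad
\delta_k^{\Na}(x)=\ep e^{x/2}\max_{y\in[0,1]}(T_y^kW_0)(x/\ep).
\]
\end{proposition}

Exponential mechanisms with two candidates realize the binary pairs. Our lower bounds therefore hold for exponential mechanisms themselves.\bigskip

\noindent\textbf{Nota Bene.} Throughout, $\bar\ep>0$ is fixed but arbitrary and $0<\ep\le\bar\ep$. Unless $\ep$ is declared fixed, all constants, including the threshold in ``for large $k$,'' are uniform in $\ep$. We do not compute their numerical values.

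\section{Gaussian representations}\label{sec:gauss}

The profile of a Gaussian mechanism whose privacy loss has variance $w$ is
\[
\gamma(w,x)=\Phi\Big(-\frac{x}{\sqrt w}+\frac{\sqrt w}2\Big)-e^x\,\Phi\Big(-\frac{x}{\sqrt w}-\frac{\sqrt w}2\Big)
\]
(Dong, Roth, and Su, 2022). It is strictly increasing in $w$. To say which $w$ matches each analyst, let
\[
g(t)=\log\frac{\sinh(t/2)}{t/2},\qquad s_\pm=s\pm\frac\ep2,\qquad q(s)=s^2-\frac{\ep^2}4,
\]
\begin{equation}\label{eq:G}
G(s)=\frac{s_+g(s_+)-s_-g(s_-)}{\ep}-g(\ep),\qquad
y(s)=\frac12-\frac{g(s_+)-g(s_-)}{\ep}.
\end{equation}
For $s>\ep/2$, the number $G(s)$ is the largest value of $\log\E^Q[(\mathrm dP/\mathrm dQ)^{s/\ep+1/2}]$ in one round, and the binary pair $y(s)$ attains it. Thus $G$ is the sharp R\'enyi bound; compare DDR and Harrison and Manurangsi (2025).

The derivative $G'$ is an increasing bijection from $\R$ to $(-1,1)$. We always link $s$ and $\xi$ by $\xi=G'(s)$, and set
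\begin{equation}\label{eq:v}
J(\xi)=s\xi-G(s),\qquad
r_\pm=\operatorname{sign}\Big(s\mp\frac\ep2\Big)\sqrt{2J(\xi)\mp\ep\xi},\qquad
v(\xi)=\Big(\frac{r_--r_+}{\ep}\Big)^2 .
\end{equation}
Finally, let
\begin{equation}\label{eq:m}
m(\xi)=\frac{q(s)\,y'(s)^2}{2G(s)G''(s)},\qquad \kappa(\xi)=m(\xi)\big(v(\xi)-\xi v'(\xi)\big),
\end{equation}
with $q/G$ extended by continuity to $s=\pm\ep/2$. Appendix~\ref{app:one} shows that $v$, $v-\xi v'$, and $m$ are smooth and strictly positive, also at $\ep=0$. At $\ep=\xi=0$, we have $v=1/4$ and $m=1/9$.

Our \textbf{first main result} identifies both optimal profiles.

\begin{theorem}[Optimal profiles as Gaussian profiles]\label{th:gauss}
Fix $\bar\xi\in(0,1)$. For large $k$, uniformly over $\xi\in[0,\bar\xi]$ and with $x=k\ep\xi$,
\begin{align*}
\delta_k^{\Na}(x)&=\gamma\big(\ep^2[kv(\xi)+O(1)],\,x\big),\\
\delta_k^{\Ad}(x)&=\gamma\big(\ep^2[kv(\xi)+\kappa(\xi)\log k+O(1)],\,x\big).
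\end{align*}
\end{theorem}

The error is in the variance, so the formulas remain informative when $\delta$ or $1-\delta$ is exponentially small.

\section{The cost of adaptivity}\label{sec:cost}

\subsection{Extra queries}

At fixed $x$, one more nonadaptive query adds about $\ep^2(v-\xi v')$ to the variance. This gives $m$ a direct meaning.

\begin{theorem}[Adaptivity as extra queries]\label{th:queries}
Fix $\bar\xi\in(0,1)$. There is $C$ such that, for large $k$, all $\xi\in[0,\bar\xi]$, and $x=k\ep\xi$,
\[
\delta^{\Na}_{\lfloor k+m(\xi)\log k-C\rfloor}(x)<\delta_k^{\Ad}(x)<\delta^{\Na}_{\lceil k+m(\xi)\log k+C\rceil}(x).
\]
\end{theorem}

With a larger coefficient, the upper bound holds along the whole privacy curve. This \textbf{second main result} is the nonasymptotic bound requested by DDR.

\begin{theorem}[A uniform bound on the gap]\label{th:uniform}
There is $C$, depending only on $\bar\ep$, such that for all $k\ge2$, $x\ge0$, and $\delta\in(0,1)$,
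\[
\delta_k^{\Ad}(x)\le\delta^{\Na}_{k+\lceil C\log k\rceil}(x)
\qquad\text{and}\qquad
0\le x_k^{\Ad}(\delta)-x_k^{\Na}(\delta)\le\ep\lceil C\log k\rceil .
\]
\end{theorem}

Theorems~\ref{th:queries} and~\ref{th:gap} show that the order $\log k$ cannot be lowered in either bound, for any fixed $\ep$.

\subsection{The asymptotic gap}

DDR do not specify the scale on which the gap should collapse. The next theorem covers both the privacy parameter and the profile. Put $\xi_*=G'(\ep/2)$, so that $\ep\xi_*$ is the largest expected privacy loss in one round.

\begin{theorem}[When the gap collapses]\label{th:gap}
Let $c(\ep)$ be given by \eqref{eq:c}, and let $k\to\infty$.
\begin{enumerate}[(i)]
\item For fixed $\delta\in(0,1)$,
\[
x_k^{\Ad}(\delta)-x_k^{\Na}(\delta)=c(\ep)\log k+O\Big(\ep^2+\frac{\ep\log k}{\sqrt k}\Big).
\]
In particular, along a sequence $\ep=\ep_k\le\bar\ep$, the gap tends to zero if and only if $\ep_k^2\log k\to0$.
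\item For fixed $\ep$ and $\xi$, with $x=k\ep\xi$,
\[
\frac{\delta_k^{\Ad}(x)}{\delta_k^{\Na}(x)}\asymp k^{m(\xi)G(s)}\ \text{ if }\xi_*<\xi<1,\qquad
\frac{1-\delta_k^{\Ad}(x)}{1-\delta_k^{\Na}(x)}\asymp k^{m(\xi)G(s)}\ \text{ if }0\le\xi<\xi_* .
\]
The exponent is positive in the first case and negative in the second.
\end{enumerate}
\end{theorem}

Suppose that a fixed total budget is spread over many queries, so that $\ep\asymp k^{-1/2}$. Since $c(\ep)\sim\ep^2/72$, the gap is then $O(k^{-1}\log k)$ and collapses. If instead $\ep$ is fixed, the two parameters agree in their terms of order $k$ and $\sqrt k$, but their difference diverges. The divergence is slow: $c(1)\approx0.014$.

\section{Unequal budgets}\label{sec:hard}

Let $\delta^{\Na}(x)$ and $x^{\Na}(\delta)$ denote the nonadaptive quantities when round $i$ has range at most $\ep_i$. Our \textbf{third main result} confirms the hardness conjecture.

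\begin{theorem}[Hardness of optimal composition]\label{th:hard}
Given rationals $e^{\ep_1},\dots,e^{\ep_k}$ and an integer $b$ in unary, it is \#P-hard under polynomial-time Turing reductions to compute $\delta^{\Na}(0)$ within $2^{-b}$. The same holds for $x^{\Na}(\delta)$, with a rational $\delta$ as further input. Both statements remain true under the restriction $\sum_i\ep_i\le1$.
\end{theorem}

\noindent\textbf{Remark.} The reduction uses polynomially many bits of precision. It does not exclude efficient approximation to inverse polynomial accuracy.

\appendix

\section{Properties of one round}\label{app:one}

We include $\ep=0$ by continuity. The functions $\alpha_0,\alpha_1,G,y$ are smooth and even in $\ep\in\R$. The letters $c,C$ denote positive constants that may change from line to line.

Let $D=\partial_z^2-\ep^2/4$, and call $H$ \emph{harmonic} if $DH=0$. Each $T_y$ preserves order and fixes harmonic functions, and $DW_0$ is the unit mass at zero. Hence, for $f\in C^2$,
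\begin{equation}\label{eq:green}
T_yf(z)-f(z)=\int K_y(u)\,Df(z-u)\dd u,\qquad K_y=T_yW_0-W_0 .
\end{equation}
The kernel $K_y(u)$ equals $\alpha_0(y)W_0(-u-y)$ on $[-y,0]$ and $\alpha_1(y)W_0(u-1+y)$ on $[0,1-y]$, and it vanishes elsewhere. In particular, $K_y\ge0$. Taking $f(z)=e^{-sz}$ gives
\[
M_y(s):=\alpha_1(y)e^{s(1-y)}+\alpha_0(y)e^{-sy}=1+q(s)\widehat K_y(s),\qquad \widehat K_y(s)=\int K_y(u)e^{su}\dd u .
\]
The two summands of $M_y(s)$, once normalized, define the \emph{tilted law} on $\{1-y,-y\}$. Its mean is $\partial_s\log M_y$ and its variance is $\partial_s^2\log M_y$.

\begin{lemma}\label{lm:one}
\begin{enumerate}[(i)]
\item We have $y(s)\in(0,1)$ and $M_{y(s)}(s)=e^{G(s)}$. The derivative $\partial_y\widehat K_y(s)$ is positive for $y<y(s)$ and negative for $y>y(s)$, and $\partial_y^2\widehat K_y(s)<0$ at $y(s)$.
\item $G$ is even, $G(\pm\ep/2)=0$, $G''>0$, $G'(\R)=(-1,1)$, and $y'<0$.
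\item At $y=y(s)$, the tilted law has mean $G'(s)$ and variance $G''(s)-q(s)y'(s)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ep>0$, expanding the hyperbolic sines gives
\[
M_y(s)=\frac{e^{-g(\ep)}}{\ep}\Big(s_+e^{g(s_+)+s_-(1/2-y)}-s_-e^{g(s_-)+s_+(1/2-y)}\Big).
\]
Thus $\partial_y^2M+2s\,\partial_yM+qM=0$. Dividing by $q$ and using continuity, we get
\[
\partial_y\big(e^{2sy}\partial_y\widehat K_y\big)=-e^{2sy}M_y<0
\]
for all $(\ep,s)$. Since $\widehat K_0=\widehat K_1=0$, there is exactly one critical point, and it has the stated properties. When $\ep q\neq0$, the explicit formula shows that this point is $y(s)$ and that $M$ equals $e^{G(s)}$ there. Continuity covers the other cases.

(ii) Since $g$ is even and $g(0)=0$, the function $G$ is even and vanishes at $\pm\ep/2$. We have $g''(t)=t^{-2}-(2\sinh(t/2))^{-2}>0$, with $g''(0)=1/12$. Hence $y'<0$. For $t>0$,
\[
t^2(tg)'''=(t^3g'')'=\Big[t\Big(1-\frac{(t/2)^2}{\sinh^2(t/2)}\Big)\Big]'>0 .
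\]
The function $(tg)'''$ is even and equals $1/4$ at zero, so it is positive everywhere. Now $G'$ and $G''$ are the averages over $[s_-,s_+]$ of $(tg)''$ and $(tg)'''$, and $(tg)''\to\pm1$ at $\pm\infty$.

(iii) At $y(s)$ we have $\partial_y\log M=0$ and $\partial_y^2\log M=-q$. Differentiating the first identity in $s$ gives $\partial_s\partial_y\log M=qy'$. It remains to differentiate $G(s)=\log M_{y(s)}(s)$ twice.
\end{proof}

We treat both analysts at once by restricting the available values of $y$. Fix $S\ge\bar\ep/2+2$. Choose $\eta>0$ such that $y(s)\in[2\eta,1-2\eta]$ whenever $|s|\le S+2$ and $\ep\in[0,\bar\ep]$. The following sets $Y$ are called \emph{admissible}:
\begin{itemize}
\item $Y=[0,1]$, with $y_Y(s)=y(s)$;
\item $Y=\{y_0\}$ for $y_0\in[\eta,1-\eta]$, with $y_Y\equiv y_0$;
\item $Y=[0,\eta]$ and $Y=[1-\eta,1]$, with $y_Y\equiv\eta$ and $y_Y\equiv1-\eta$, respectively.
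\end{itemize}
By Lemma~\ref{lm:one}(i) and compactness,
\begin{equation}\label{eq:quad}
\widehat K_{y_Y(s)}(s)-\widehat K_y(s)\ge c\,(y-y_Y(s))^2\qquad\text{for }y\in Y,\ |s|\le S+2 .
\end{equation}
Put $G_Y(s)=\log M_{y_Y(s)}(s)$. In each case $G_Y''>0$, $G_Y(\pm\ep/2)=0$, and the tilted law at $y_Y(s)$ has mean $G_Y'(s)$. Denote its variance by $\sigma_Y^2$. Define $J_Y$ and $v_Y$ by \eqref{eq:v} with $G_Y$ in place of $G$, and let $W_k^Y=T_Y^kW_0$. Since $K_y\ge0$, the sequence $W_k^Y$ is nondecreasing.

Until the end of Appendix~\ref{app:comp}, we drop the subscript from $G_Y,J_Y,v_Y,\sigma_Y$. Smoothness is joint in all variables, including $\ep$ and $y_0$. Estimates are therefore uniform over $\ep\in[0,\bar\ep]$ and admissible $Y$.

\begin{lemma}\label{lm:v}
The function $v$ is smooth and positive. With $\rho=\xi^2/v^2-\ep^2/4$, the quotients $\rho/q$ and $G/q$ extend to smooth positive functions, and
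\begin{equation}\label{eq:J}
J=\frac{\xi^2}{2v}+\frac{\ep^2v}8,\qquad v-\xi v'=\frac{2G}{\rho}>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $2J\mp\ep\xi=2\int_{\pm\ep/2}^s(t\mp\ep/2)G''(t)\dd t$. Hence $r_\pm$ is $s\mp\ep/2$ times a smooth positive function, and changing the sign of $\ep$ exchanges $r_+$ and $r_-$. It follows that $\nu=(r_--r_+)/\ep$ is smooth and satisfies $\nu(r_++r_-)=2\xi$.

Thus $\nu\neq0$ when $\xi\ne0$. At $\xi=0$ with $\ep>0$, we have $|s|<\ep/2$, so $\nu>0$. At $\xi=\ep=0$, the last identity gives $\nu=\sqrt{G''(0)}$ in the limit. By connectedness, $\nu=\sqrt v>0$ everywhere.

Consequently $r_\pm=\xi/\sqrt v\mp\ep\sqrt v/2$. This gives the formula for $J$, as well as $\rho=r_+r_-/v$ and the claim on $\rho/q$. The quotient $G/q$ is the second divided difference of $G$ at $-\ep/2,\ep/2,s$, so it is smooth and positive. Differentiating the formula for $J$ gives $s=\xi/v-\rho v'/2$. Hence $G=s\xi-J=\rho(v-\xi v')/2$.
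\end{proof}

Define
\begin{equation}\label{eq:kappa}
\kappa_Y=\frac{1-\sigma^2/G''}{\rho}.
\end{equation}
For $Y=[0,1]$, Lemmas~\ref{lm:one}(iii) and~\ref{lm:v} show that $\kappa_Y$ is the smooth function $\kappa$ of \eqref{eq:m}. For all other admissible sets, $\kappa_Y=0$.

\begin{lemma}\label{lm:crude}
Let $s\ge\bar\ep/2+1$ and $\xi=G'(s)$.
\begin{enumerate}[(i)]
\item If $Y=[0,1]$ or $s\le S+2$, then $W_k^Y(z)\le e^{kG(s)-sz}$ for all $z$.
\item If $z\le k\xi-2$, then $T_{y_Y(s)}^kW_0(z)\ge e^{-kJ(\xi)-s}/(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\ge0$, we have $u\le W_0(-u)\le ue^{\ep u/2}\le e^{su}$. Since $q(s)>0$, the operator $T_Y$ multiplies $e^{-sz}$ by $e^{G(s)}$. This proves (i).

For (ii), write $y=y_Y(s)$. The tilted probability of $1-y$ is $\theta=\xi+y$. Let $j$ be a mode of the binomial law with parameters $k,\theta$. It has probability at least $1/(k+1)$ and satisfies $|j-k\theta|\le1$. Hence $j-ky-z\ge1$, and
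\[
T_y^kW_0(z)\ge\binom kj\alpha_1^j\alpha_0^{k-j}
=\binom kj\theta^j(1-\theta)^{k-j}e^{kG(s)-s(j-ky)}\ge\frac{e^{-kJ(\xi)-s}}{k+1}.\qedhere
\]
\end{proof}

Since $W_0(z)-W_0(-z)$ is harmonic, $W_k^Y(z)-W_0(z)=W_k^{1-Y}(-z)$ for $z\le0$. The lemma therefore has a mirror image for $W_k^Y-W_0$ at negative $s$ and $z$.

\section{Comparison with Gaussian profiles}\label{app:comp}

Let
\[
p(w,z)=\frac1{\sqrt{2\pi w}}\exp\Big(-\frac{z^2}{2w}-\frac{\ep^2w}8\Big),\qquad B(w,\cdot)=W_0*p(w,\cdot).
\]
Then $\gamma(\ep^2w,\ep z)=\ep e^{\ep z/2}B(w,z)$. Also $DB=p$ and $\partial_wB=p/2$, so
\begin{equation}\label{eq:B}
B(w,z)=W_0(z)+\frac12\int_0^wp(t,z)\dd t .
\end{equation}
Given a smooth function $\lambda(\xi)$ and a large real $n$, define
\[
w_n(z)=nv(z/n)+\lambda(z/n)\log n,\qquad F_n(z)=B(w_n(z),z),\qquad p_n(z)=p(w_n(z),z).
\]

\begin{lemma}[One-step error]\label{lm:step}
Uniformly over $\xi=z/n=G'(s)$ with $|s|\le S+2$,
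\[
F_{n+1}(z)-T_YF_n(z)=p_n(z)\Big[\frac{e^{G(s)}(\lambda(\xi)-\kappa_Y(\xi))}{2n}+O\Big(\frac{\log^2n}{n^2}\Big)\Big].
\]
Moreover, $\partial_tF_{n+t}(z)\ge c\,p_n(z)$ for $0\le t\le2$ and large $n$.
\end{lemma}

\begin{proof}
We first show that the error has a uniform expansion with smooth coefficients. We then compute the coefficients on a dense set, and finally optimize over $y$.

\smallskip\noindent\underline{(a) Existence of an expansion.}
Put $h_1=1/n$ and $h_2=(\log n)/n$. Call an expression \emph{regular} if it is a smooth function of $(\xi,h_1,h_2)$ and the other parameters in a neighborhood of $h_1=h_2=0$. Write $w=w_n(z)=n(v+\lambda h_2)$. The expressions $1/w$, $z/w$, and
\[
\partial_nw=v-\xi v'+\lambda h_1-\xi\lambda'h_2,\qquad
\partial_zw=v'+\lambda'h_2,\qquad
\partial_z^2w=h_1(v''+\lambda''h_2)
\]
are regular. So are $\partial_zp/p=-z/w$ and $\partial_wp/p=(z^2/w^2-\ep^2/4-1/w)/2$. By the chain rule,
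\[
\partial_nF_n=\tfrac12p\,\partial_nw,\qquad
DF_n=p+\partial_zp\,\partial_zw+\tfrac12\partial_wp\,(\partial_zw)^2+\tfrac12p\,\partial_z^2w .
\]
Thus $\partial_nF_n/p_n$, $DF_n/p_n$, and both first derivatives of $\log p_n$ are regular.

A bounded shift $(n,z)\mapsto(n+t,z-u)$ preserves regularity, because it replaces $(\xi,h_1,h_2)$ by
\[
\frac{1}{1+th_1}\big(\xi-uh_1,\ h_1,\ h_2+h_1\log(1+th_1)\big).
\]
Integrating the derivatives of $\log p_n$ shows that $p_{n+t}(z-u)/p_n(z)$ is regular and positive. Together with $v-\xi v'>0$, this proves the last assertion of the lemma. By \eqref{eq:green},
\[
\Delta(y):=\frac{F_{n+1}(z)-T_yF_n(z)}{p_n(z)}
=\int_0^1\frac{\partial_tF_{n+t}(z)}{p_n(z)}\dd t-\int K_y(u)\frac{DF_n(z-u)}{p_n(z)}\dd u
\]
is regular and smooth in $y\in[0,1]$. Therefore
\begin{equation}\label{eq:exp}
\Delta(y)=\Delta_0(y)+h_1\Delta_1(y)+h_2\Delta_2(y)+O(h_2^2),
\end{equation}
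with smooth coefficients and a uniform remainder.

\smallskip\noindent\underline{(b) The coefficients.}
Fix $\ep>0$ and $\xi$ with $q(s)\neq0$, and let $n\to\infty$. The estimates in this step need not be uniform. We have
\[
\ep B=e^{-\ep z/2}\Phi(-d_+)-e^{\ep z/2}\Phi(-d_-),\qquad d_\pm=\frac z{\sqrt w}\mp\frac{\ep\sqrt w}2 ,
\]
and $d_\pm/\sqrt n\to r_\pm\neq0$. With $\phi=\Phi'$ and $d\ne0$,
\[
\Phi(-d)=1_{\{d<0\}}+\frac{\phi(d)}d\int_0^\infty e^{-t-t^2/(2d^2)}\dd t .
\]
Since $e^{\mp\ep z/2}\phi(d_\pm)=\sqrt w\,p$, for $z/n$ near the chosen $\xi$ we obtain
\begin{equation}\label{eq:mills}
F_n=H+p_nR .
\end{equation}
Here $H$ is a fixed harmonic function, $R$ is smooth in $(\xi,h_1,h_2)$ for $h_1\ge0$, and $R(\xi,0,0)=1/\rho$. Put $U_n=F_n-H$. By \eqref{eq:J},
\[
\log|U_n(z)|=-nJ(\xi)+\beta(\xi)\log n+a(\xi)+\mathrm{rem}(n,z),\qquad \beta=\frac{\lambda\rho-1}2,
\]
with $a$ smooth. The remainder is $nh_2^2$ times a smooth function, plus a smooth function that vanishes at $h_1=h_2=0$. Its first derivatives in $n$ and $z$ are therefore $O(h_2^2)$. With $\Gamma=\beta'\log n+a'$ and $|u|\le1$, Taylor's formula gives
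\begin{align*}
U_{n+1}(z)/U_n(z)&=e^{G(s)}\big[1+(\beta-\xi\Gamma-\xi^2J''/2)/n+O(h_2^2)\big],\\
U_n(z-u)/U_n(z)&=e^{su}\big[1-(u\Gamma+u^2J''/2)/n+O(h_2^2)\big].
\end{align*}
Since $T_yH=H$, the leading terms yield
\begin{equation}\label{eq:D0}
\Delta_0(y)=\frac{e^{G(s)}-M_y(s)}\rho=\frac q\rho\big(\widehat K_{y_Y(s)}(s)-\widehat K_y(s)\big).
\end{equation}
At $y=y_Y(s)$, the tilted law of $u$ has mean $\xi$ and second moment $\xi^2+\sigma^2$. The terms in $\Gamma$ cancel, leaving
\[
\Delta(y_Y(s))=\frac{e^{G(s)}}{\rho n}\Big(\beta+\frac{\sigma^2J''}2\Big)+O(h_2^2).
\]
Using $J''=1/G''$ and \eqref{eq:kappa}, and comparing with \eqref{eq:exp}, we find
\begin{equation}\label{eq:D1}
\Delta_1(y_Y(s))=\tfrac12e^{G(s)}(\lambda-\kappa_Y),\qquad \Delta_2(y_Y(s))=0 .
\end{equation}
The parameters with $\ep q\ne0$ are dense. By continuity, \eqref{eq:D0} and \eqref{eq:D1} hold everywhere.

\smallskip\noindent\underline{(c) Optimization.}
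By \eqref{eq:quad}, \eqref{eq:exp}, and \eqref{eq:D0}, every $y\in Y$ satisfies
\[
\Delta(y)-\Delta(y_Y(s))\ge c(y-y_Y(s))^2-Ch_2|y-y_Y(s)|-Ch_2^2\ge-C'h_2^2 .
\]
Thus $\min_Y\Delta=\Delta(y_Y(s))+O(h_2^2)$, and \eqref{eq:exp}--\eqref{eq:D1} give the claim.
\end{proof}

\begin{proposition}\label{prop:comp}
For admissible $Y$, large $k$, and $\xi=z/k\in G'([-S,S])$,
\[
W_k^Y(z)=B\big(kv(\xi)+\kappa_Y(\xi)\log k+O(1),\,z\big).
\]
\end{proposition}

\begin{proof}
Let $\chi(s)\ge0$ be smooth, equal to zero for $|s|\le S$ and to one for $|s|\ge S+1$. Let $F_n^\pm$ correspond to $\lambda=\kappa_Y\pm A\chi$, where $A>0$ is chosen below. At time $n$, the \emph{core} consists of the points $z=nG'(s)$ with $|s|\le S+1$. The \emph{collar} consists of those with $S+1\le|s|\le S+2$. For large $n$, Lemma~\ref{lm:step} gives, on both sets,
\begin{equation}\label{eq:barrier}
T_YF_n^+\le F^+_{n+1+n^{-3/2}},\qquad T_YF_n^-\ge F^-_{n+1-n^{-3/2}} .
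\end{equation}

\noindent\underline{(a) The collar.}
Here $\rho\ge c$, and $p_n\asymp n^{(\lambda\rho-1)/2}e^{-nJ}$. For large $n$, the function $t\mapsto z^2/(2t)+\ep^2t/8$ decreases on $(0,w_n]$. Thus \eqref{eq:B} gives $F_n-W_0\le w_np_n$. Integrating only over $[w_n-1,w_n]$ gives $F_n-W_0\ge cp_n$. We can therefore fix $A$ so that, for large $n$,
\[
F_n^+-W_0\ge e^{-nJ},\qquad F_n^--W_0\le n^{-2}e^{-nJ}
\]
on the collar. For integers $k\le n$, Lemma~\ref{lm:crude}(i) and $G(s)>0$ give $W_k^Y-W_0\le e^{-nJ}$. For integers $k\ge n$ and $z>0$, apply Lemma~\ref{lm:crude}(ii) with $\lceil n\rceil$ rounds and slope $(z+2)/\lceil n\rceil$. It gives $W_k^Y-W_0\ge cn^{-1}e^{-nJ}$. The mirror image handles $z<0$. Hence, on the collar and for large $n$,
\begin{equation}\label{eq:collar}
W_k^Y\le F_n^+\quad(k\le n),\qquad W_k^Y\ge F_n^-\quad(k\ge n).
\end{equation}

\noindent\underline{(b) The initial step.}
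Fix a large $n_0$. By \eqref{eq:B}, $W_0\le F_{n_0}^+$. For $y\in[\eta,1-\eta]$, the sequence $T_y^kW_0(z)$ increases to $e^{-\ep z/2}/\ep$, read as $+\infty$ when $\ep=0$. For $\ep>0$ this holds because the two product laws become singular. For $\ep=0$ it follows from the central limit theorem. This limit strictly exceeds $B(w,z)$ for every finite $w$. Compactness in $(\ep,y,z)$ thus provides $k_0\ge n_0$ with $W_{k_0}^Y\ge F_{n_0}^-$ on the core and collar.

\smallskip\noindent\underline{(c) Induction.}
Define $n_0^\pm=n_0$ and $n_{j+1}^\pm=n_j^\pm+1\pm(n_j^\pm)^{-3/2}$. Then $n_j^\pm=j+O(1)$, $n_j^+\ge j$, and $n_j^-\le k_0+j$. We claim that
\[
W_j^Y\le F^+_{n_j^+},\qquad W_{k_0+j}^Y\ge F^-_{n_j^-}
\]
on the core and collar at the respective times. Step (b) is the case $j=0$. Suppose that the claim holds at $j$. On the collar at the next time, use \eqref{eq:collar}. If $z$ is in the core at the next time, then $[z-1,z+1]$ lies in the core and collar at the present time, because $n_0$ is large. Apply $T_Y$ and \eqref{eq:barrier}. This proves the claim.

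Finally, if $n=k+O(1)$ and $\xi=z/k\in G'([-S,S])$, both choices of $\lambda$ give $w_n(z)=kv(\xi)+\kappa_Y(\xi)\log k+O(1)$.
\end{proof}

\section{Proofs of results in Section \ref{sec:gauss}}

We restore the subscripts, so $G,J,v,\rho$ again refer to $Y=[0,1]$.

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Choose $S\ge\bar\ep/2+2$ with $G'(S-1)\ge\bar\xi$ for all $\ep\in[0,\bar\ep]$. Let $z=k\xi$ and $\xi=G'(s)$, so that $0\le s\le S-1$.

The adaptive formula follows from Propositions~\ref{prop:DDR} and~\ref{prop:comp} with $Y=[0,1]$. For $Y=\{y(s)\}$, the functions $G_Y$ and $G$ have the same value and derivative at $s$. Hence $v_Y(\xi)=v(\xi)$, and Proposition~\ref{prop:comp} gives the nonadaptive lower bound.

The admissible sets other than $[0,1]$ cover $[0,1]$. It thus remains to show, for each such $Y$, that
\begin{equation}\label{eq:goal}
W_k^Y(z)\le B(kv(\xi)+C,z).
\end{equation}
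By Lemma~\ref{lm:one}(i), $G_Y\ge G$ on $[-\ep/2,\ep/2]$ and $G_Y\le G$ outside this interval. In particular, $G_Y'(\ep/2)\le G'(\ep/2)$. Put $f(t)=\xi^2/(2t)+\ep^2t/8$. This function is strictly decreasing for $t\le2\xi/\ep$ and strictly increasing afterwards.

\smallskip\noindent\textbf{Case 1:} $\xi\le G_Y'(S)$. Write $\xi=G_Y'(s_Y)$; since $\xi\ge0$, we have $s_Y>-\ep/2$. By Proposition~\ref{prop:comp}, it suffices to prove $v_Y\le v$ at $\xi$.

If $s_Y\ge\ep/2$, then $v_Y\le2\xi/\ep$ by Lemma~\ref{lm:v}. Were $v<v_Y$, we would have $s>\ep/2$ and
\[
f(v_Y)=J_Y(\xi)\ge s\xi-G_Y(s)\ge J(\xi)=f(v),
\]
contradicting the monotonicity of $f$.

If $s_Y<\ep/2$, then $\xi<G'(\ep/2)$, so both $v$ and $v_Y$ exceed $2\xi/\ep$. Now
\[
f(v_Y)=s_Y\xi-G_Y(s_Y)\le s_Y\xi-G(s_Y)\le J(\xi)=f(v),
\]
and again $v_Y\le v$.

\smallskip\noindent\textbf{Case 2:} $\xi>G_Y'(S)$. Put $\tilde s=\max\{s,\ep/2\}\le S-1$ and $\tilde v=\min\{v(\xi),2\xi/\ep\}$. Then $f(\tilde v)=\tilde s\xi-G(\tilde s)$. Since $G_Y''\ge c$ on $[S-1,S]$,
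\[
S\xi-G_Y(S)\ge\tilde s\xi-G_Y(\tilde s)+c\ge f(\tilde v)+c .
\]
Lemma~\ref{lm:crude}(i) yields $W_k^Y(z)\le e^{-kf(\tilde v)-ck}$. On the other hand,
\[
B(kv(\xi)+1,z)\ge\frac12\int_{k\tilde v}^{k\tilde v+1}p(t,z)\dd t\ge ck^{-1/2}e^{-kf(\tilde v)} .
\]
This proves \eqref{eq:goal} for large $k$.
\end{proof}

\section{Proofs of results in Section \ref{sec:cost}}

\begin{proof}[Proof of Theorem \ref{th:queries}]
For $z=k\xi$ and $|t|=O(\log k)$,
\[
(k+t)\,v\Big(\frac z{k+t}\Big)=kv(\xi)+t\big(v(\xi)-\xi v'(\xi)\big)+o(1).
\]
Apply Theorem~\ref{th:gauss}, with a slightly larger $\bar\xi$, to $\delta_k^{\Ad}$ and $\delta_{k+t}^{\Na}$. The claim follows from $\kappa=m(v-\xi v')$, the bound $v-\xi v'\ge c$, and the strict monotonicity of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Let $s_0=\bar\ep/2+1$ and $\xi_0=\max_{\ep\in[0,\bar\ep]}G'(s_0)<1$. Fix $\bar\xi\in(\xi_0,1)$ and write $z=x/\ep$. First let $k$ be large. Theorem~\ref{th:queries} covers $z\le k\bar\xi$, and $\delta_k^{\Ad}(x)=0$ for $z\ge k$.

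For $k\bar\xi<z<k$, put $t=\lceil C\log k\rceil$. Then $(z+2)/(k+t)\in(\xi_0,1)$, so this ratio equals $G'(s)$ for some $s\ge s_0$. Lemma~\ref{lm:crude} gives
\[
T_{y(s)}^{k+t}W_0(z)\ge\frac{e^{tG(s)-3s}}{k+t+1}\,e^{kG(s)-sz}\ge\frac{e^{tG(s)-3s}}{k+t+1}\,T_{[0,1]}^kW_0(z).
\]
By convexity and $G(\ep/2)=0$, we have $G(s)\ge cs$ for $s\ge s_0$. Hence the fraction is at least one if $C$ is large enough.

This proves the first inequality for all $k$ above some threshold $k_0$. For $2\le k<k_0$, use $\delta_k^{\Ad}\le\delta_{k_0}^{\Ad}$ and enlarge $C$. Finally, each round adds at most $\ep$ to the privacy loss, so $\delta^{\Na}_{k+t}(x+t\ep)\le\delta_k^{\Na}(x)$. The bound on the privacy parameters follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
(i) Write $x^{\Na},x^{\Ad}$ for the two parameters, and let $L$ be the total privacy loss. Under $P$, its increments have conditional range at most $\ep$ and conditional mean at most $\ep\xi_*$. The binary pair $y(\ep/2)$ attains this mean. Also $\xi_*\asymp\ep$, and for every $a>0$,
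\[
(1-e^{-a})P(L\ge x+a)\le\delta_{P,Q}(x)\le P(L>x).
\]
The Azuma--Hoeffding inequality therefore gives
\[
k\ep\xi_*-C\ep\sqrt k-C\le x^{\Na}\le x^{\Ad}\le k\ep\xi_*+C\ep\sqrt k .
\]
The last constant on the left can be absorbed when $\ep\sqrt k\ge1$. When $\ep\sqrt k<1$, use $x^{\Na}\ge0$ and $k\ep\xi_*=O(\ep\sqrt k)$ instead. In both cases, $\xi=x/(k\ep)=\xi_*+O(k^{-1/2})$ throughout $[x^{\Na},x^{\Ad}]$.

For $x\ge0$, define $\Theta(x)$ by $\gamma(\Theta(x),x)=\delta$. Put $d=x/\sqrt\Theta-\sqrt\Theta/2$ and $\mathcal M(t)=\Phi(-t)/\phi(t)$. The defining equation and implicit differentiation give
\[
\delta=\Phi(-d)-\phi(d)\,\mathcal M(d+\sqrt\Theta),\qquad \Theta'=2\sqrt\Theta\,\mathcal M(d+\sqrt\Theta)>0 .
\]
Since $d+\sqrt\Theta\ge\sqrt{2x}$, the first identity shows that $d$ stays bounded as $x\to\infty$. Hence $\Theta'(x)=2+O(x^{-1/2})$.

Let $\Psi(x)=\Theta(x)-\ep^2kv(x/(k\ep))$, so that $\Psi'=\Theta'-\ep v'(\xi)$. If the respective parameter is positive, Theorem~\ref{th:gauss} gives
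\begin{equation}\label{eq:Psi}
\Psi(x^{\Na})=O(\ep^2),\qquad \Psi(x^{\Ad})=\ep^2\kappa(\xi_*)\log k+O(\ep^2).
\end{equation}
The bound $\Psi(x^{\Na})\ge-C\ep^2$ also holds when $x^{\Na}=0$.

Suppose that $\ep\sqrt k\ge A$ for a large constant $A$. Then $x\asymp\ep^2k$ on $[x^{\Na},x^{\Ad}]$. Since $\ep v(\xi_*)=2\xi_*$, on this interval
\[
\Psi'=\frac{2\big(v(\xi_*)-\xi_*v'(\xi_*)\big)}{v(\xi_*)}+O\Big(\frac1{\ep\sqrt k}\Big),
\]
and the main term is bounded away from zero. By \eqref{eq:Psi} and the mean value theorem,
\begin{equation}\label{eq:gap}
x^{\Ad}-x^{\Na}=\ep\xi_*m(\xi_*)\log k+O\Big(\ep^2+\frac{\ep\log k}{\sqrt k}\Big).
\end{equation}
If $\ep\sqrt k<A$, then $x^{\Ad}$ is bounded and $\Psi'\ge c$ on the interval for large $k$. The gap is then $O(\ep^2\log k)$. Both the gap and the main term of \eqref{eq:gap} are $O(\ep k^{-1/2}\log k)$, so \eqref{eq:gap} holds again.

It remains to evaluate the coefficient. At $s=\ep/2$, we have $q/G=\ep/\xi_*$, $y'=-g'(\ep)/\ep$, and
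\[
G''=g''(\ep)+\frac{2g'(\ep)}\ep=\frac14-g'(\ep)^2 .
\]
Since $2g'(\ep)=\ell$, this gives $\ep\xi_*m(\xi_*)=c(\ep)$. The criterion for collapse follows from $c(\ep)\asymp\ep^2$.

(ii) In \eqref{eq:mills}, $H=0$ if $\xi>\xi_*$, and $H=e^{-\ep z/2}/\ep$ if $0\le\xi<\xi_*$. The same computation applies to any $w=kv+O(\log k)$ and $z=k\xi$. It shows that $\gamma(\ep^2w,x)$ in the first case, and $1-\gamma(\ep^2w,x)$ in the second, is of order $e^{x/2}p(w,z)$. Finally,
\[
\frac{p(kv+\kappa\log k+O(1),z)}{p(kv+O(1),z)}\asymp k^{\kappa\rho/2}=k^{m(\xi)G(s)}
\]
by \eqref{eq:J}. The exponent has the sign of $G(s)$.
\end{proof}

\section{Proofs of results in Section \ref{sec:hard}}

For weights $a\in[0,1]^k$ and biases $h\in[-1,1]^k$, let
\[
Z_h=\sum_ia_i(\zeta_i-h_i),
\]
where the $\zeta_i\in\{-1,1\}$ are independent with means $h_i$. Call $a$ an \emph{$N$-padded list} if it consists of at most $N$ arbitrary weights in $[0,1]$, together with $n_j$ copies of $2^{-j}$ for each $0\le j\le N^4$. Here $n_j=N^2$ for $j\le N$ and $n_j=N^5$ for $j>N$.

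\begin{lemma}[Fair signs are almost optimal]\label{lm:fair}
For large $N$ and every $N$-padded list,
\[
0\le\max_h\E|Z_h|-\E|Z_0|\le C\,4^{-N^4}.
\]
\end{lemma}

\begin{proof}
We have $k\le2N^9$, $N^2\le\sum_ia_i^2\le2N^2$, and $n_j\ge Nj$. Fix $h$ and put
\[
\Lambda=\sum_ih_i^2a_i^2=\operatorname{Var}Z_0-\operatorname{Var}Z_h .
\]
For a sum $Z$ of independent centered variables $X_i$, the Wasserstein-1 distance to the centered normal law of equal variance is at most $\sum_i\E|X_i|^3/\operatorname{Var}Z$ (Goldstein, 2010). Hence $\E|Z_h|$ is within $2$ of $\sqrt{2\operatorname{Var}Z_h/\pi}$. It follows that $\E|Z_h|\le\E|Z_0|$ if $\Lambda\ge C_0N$, for an absolute $C_0$. Assume from now on that $\Lambda<C_0N$.

The characteristic function of $Z_h$ is
\[
\varphi_h(\omega)=\prod_ie^{-\mathrm i\omega a_ih_i}(\cos\omega a_i+\mathrm ih_i\sin\omega a_i),
\]
and
\begin{equation}\label{eq:fourier}
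\E|Z_h|-\E|Z_0|=\frac2\pi\int_0^\infty\frac{\varphi_0(\omega)-\operatorname{Re}\varphi_h(\omega)}{\omega^2}\dd\omega .
\end{equation}

Let $j_*$ be the largest $j\le N^4$ with $4^j\Lambda\le N^2/8$; the value $j=0$ qualifies. At each level $j\le j_*$, at most $n_j/4$ biases satisfy $h_i^2>1/2$. Every other factor at that level has modulus at most $\exp(-\frac14\sin^2(2^{-j}\omega))$. Thus, for $|t|\le1$, the product defining $\varphi_{th}$ is bounded in modulus by
\[
\psi(\omega)=\exp\Big(-\frac18\sum_{j\le j_*}n_j\sin^2(2^{-j}\omega)\Big),
\]
even after any two factors are deleted.

Put $\omega_0=N^{-3/4}$ and $\Omega=\pi2^{j_*-1}$. On $[0,\pi/2]$ we have $\psi\le e^{-cN^2\omega^2}$. On $[\pi2^{j-2},\pi2^{j-1}]$, for $1\le j\le j_*$, we have $\psi\le e^{-Nj/16}$. Therefore
\[
\int_0^\Omega\psi\le\frac CN,\qquad\int_{\omega_0}^\Omega\psi\le Ce^{-c\sqrt N}.
\]
We split \eqref{eq:fourier} into three ranges.

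\smallskip\noindent\underline{(a) $\omega\le\omega_0$.}
Write $\varphi_h=\varphi_0e^{\theta_1+\mathrm i\theta_2}$, where
\[
\theta_1=\frac12\sum_i\log(1+h_i^2\tan^2\omega a_i),\qquad
\theta_2=\sum_i\big(\arctan(h_i\tan\omega a_i)-h_i\omega a_i\big).
\]
Then $\theta_1\ge\omega^2\Lambda/4$. By the Cauchy--Schwarz inequality,
\[
\theta_2^2\le C\omega^6\Big(\sum_i|h_i|a_i^3\Big)^2\le C\omega^6\Lambda N^2\le\frac{C\omega^2\Lambda}N .
\]
For large $N$, we get $|\theta_2|\le1$ and $e^{\theta_1}\cos\theta_2\ge e^{\theta_1-\theta_2^2}\ge1+\omega^2\Lambda/8$. Since $\varphi_0\ge e^{-2N^2\omega^2}$, this range contributes at most $-c\Lambda/N$.

\smallskip\noindent\underline{(b) $\omega_0\le\omega\le\Omega$.}
The first two derivatives of the $i$th factor in $h_i$ are bounded by $2\omega a_i$ and $3\omega^2a_i^2$. Hence
\[
|\partial_t^2\varphi_{th}|\le4\omega^2\Big(\sum_i|h_i|a_i\Big)^2\psi\le4\omega^2k\Lambda\psi .
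\]
The function $t\mapsto\operatorname{Re}\varphi_{th}$ is even, so its derivative at zero vanishes. This range contributes at most $CN^9\Lambda e^{-c\sqrt N}$.

\smallskip\noindent\underline{(c) $\omega\ge\Omega$.}
The numerator is at most $2\psi$, and $\psi$ is even with period $2\Omega$. The contribution is at most
\[
C\sum_{l\ge1}(l\Omega)^{-2}\int_0^\Omega\psi\le\frac{C4^{-j_*}}N .
\]
If $j_*<N^4$, maximality gives $4^{-j_*}<32\Lambda/N^2$. In all cases, the contribution is at most $C\Lambda/N^3+C4^{-N^4}$.

\smallskip
For large $N$, the negative term in (a) absorbs the other multiples of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hard}]
We reduce from the computation of $\E|\sum_{i=1}^rb_i\zeta_i|$ for positive integers $b_i$ and fair signs. This is \#P-hard (Gopalan, Nisan, and Roughgarden, 2018). Indeed, adding a weight $1$ increases the expectation by the probability that $\sum_ib_i\zeta_i=0$, which counts equal-sum partitions.

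\smallskip\noindent\underline{(a) From privacy to absolute moments.}
Given rational $a\in[0,1]^k$ and rational $0<\tau\le1/(2k)$, put $e^{\ep_i}=1+2\tau a_i$. Then $\sum_i\ep_i\le1$. The likelihood ratio of a binary pair of range $\ep_i$ can be written as
\[
1+\frac{\tau a_i(\zeta_i-h_i)}{1+\tau a_i(1+h_i)},
\]
where $h_i\in[-1,1]$ is the $Q$-mean of $\zeta_i$. The product of these ratios is $1+\tau Z_h+O(\tau^2k^2)$, uniformly. By Proposition~\ref{prop:DDR},
\[
\delta^{\Na}(0)=\frac\tau2\max_h\E|Z_h|+O(\tau^2k^2).
\]
Take $\tau=2^{-3N^4}$ and precision $2^{-5N^4}$. By Lemma~\ref{lm:fair}, one oracle call computes $\E|Z_0|$ within $C4^{-N^4}$ for any rational $N$-padded list.

\smallskip\noindent\underline{(b) Removing the padding.}
This step uses inclusion--exclusion for sums of uniform variables, as in Dyer and Frieze (1988). Let $\Sigma=\sum_ib_i$. Choose a large even $N\ge r+1$, polynomial in the input length, such that
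\[
\Sigma\,(N^5+1)\,2^{-N}<2^{-r-1}.
\]
All signs are now fair. Put $X=\Sigma^{-1}\sum_ib_i\zeta_i$. Let $U$ and $V$ be the signed sums of the padding weights with $j\le N$ and $j>N$, respectively. Then $|V|\le N^52^{-N}\le1$. Define $f(t)=\E|t+X+V|$, $n=N^2$, and $d=2^{-N}$.

The variable $U$ is a sum of $n$ independent copies of $U_1=\sum_{j=0}^N2^{-j}\zeta_j$, which is uniform on the odd multiples of $d$ in $(-2,2)$. By telescoping,
\[
\E f(t+U_1+d)-\E f(t+U_1-d)=2^{-N-1}\big(f(t+2)-f(t-2)\big),
\]
and the same holds for any function in place of $f$. Iterating $n$ times gives
\[
\sum_{l=0}^n(-1)^l\binom nl f\big(2(n-2l)\big)=2^{(N+1)n}\sum_{l=0}^n(-1)^l\binom nl\E f\big((n-2l)d+U\big).
\]
On the left, every term except the one with $l=n/2$ is known, because $f(t)=|t|$ for $|t|\ge2$. By symmetry, each expectation on the right equals $\E|Z_0|$ for the $N$-padded list with free weights $b_1/\Sigma,\dots,b_r/\Sigma$ and $|n-2l|d$.

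By step (a), $n+1$ oracle calls determine $f(0)$ within $C2^{(N+2)n}4^{-N^4}\le2^{-N}$. Since $\big|f(0)-\E|X|\big|\le N^52^{-N}$, we obtain $\E|\sum_ib_i\zeta_i|$ with error less than $2^{-r-1}$. This number is a multiple of $2^{-r}$, so rounding recovers it exactly.

\smallskip\noindent\underline{(c) The privacy parameter.}
If $\delta\ge\delta^{\Na}(0)$, then $x^{\Na}(\delta)=0$. If $\delta\le\delta^{\Na}(0)-u$ with $u>0$, then $x^{\Na}(\delta)\ge\log(1+u)$, because $\delta^{\Na}(x)\ge\delta^{\Na}(0)-(e^x-1)$ for $x\ge0$. Bisection in $\delta$ therefore computes $\delta^{\Na}(0)$ to $b$ bits from $O(b)$ evaluations of $x^{\Na}$, each to $b+O(1)$ bits.
\end{proof}

\end{document}
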